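# The time-fractional Stefan problem: global solutions and smoothness of the free boundary in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the one-phase Stefan problem with Riemann–Liouville memory flux. In every dimension the temperature is Hölder continuous and the interface is sharp. Outside a small singular set, the interface is $C^\infty$ in space and time and satisfies the fractional Stefan condition pointwise. In one dimension, and outside a convex heater in any dimension, the solution is classical for all time. Boundary data must satisfy a monotonicity condition, which we show cannot be dropped.

## 1. Introduction

Fix $0<\alpha<1$ and let $I^\alpha f(t)=\Gamma(\alpha)^{-1}\int_0^t(t-\sigma)^{\alpha-1}f(\sigma)\,d\sigma$. Voller, Falcini and Garra [VFG] proposed to model melting in media with memory by the heat flux $q=-\partial_tI^\alpha\nabla u$. With temperature $u$, liquid fraction $\phi$ and initial enthalpy $e_0$, conservation of energy reads

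$$u+\phi-e_0=\Delta I^\alpha u,\qquad u\ge0,\quad 0\le\phi\le1,\quad u(1-\phi)=0.\tag{1}$$

Suppose that each initially solid point $x$ melts at a time $\tau(x)$. Then (1) becomes the sharp-interface problem

$$D^\alpha_{\tau(x)}u-\Delta u=-\frac{(t-\tau(x))^{-\alpha}}{\Gamma(1-\alpha)}\quad\text{for }t>\tau(x),\tag{2}$$

$$u=0,\qquad q=\mathsf v\,\nu\quad\text{at }t=\tau(x).\tag{3}$$

Here $D^\alpha_{\tau(x)}$ is the Caputo derivative starting at $\tau(x)$, $\nu=\nabla\tau/|\nabla\tau|$, and $\mathsf v=1/|\nabla\tau|$ is the normal speed. This system was derived in one dimension by Roscani, Bollati and Tarzia [RBT] and by Kubica and Ryszewska [KR].

### Previous results

Ceretani's survey [Ce] notes that existence for this model had not been investigated. Kubica and Ryszewska [KR] then constructed one-dimensional self-similar solutions. They also derived an unexpected extra condition, $u_x=0$ on the interface. They asked whether it is appropriate, and verified it for those solutions. Krasnoshchok [Kr] proved local-in-time classical solvability of a one-dimensional Stefan problem with Riemann–Liouville derivatives.

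Generalized solutions of nonlinear equations with memory are available from abstract theory [Gr]. For time-fractional obstacle problems, Li and Salgado [LS] and del Teso, Quirós and Rossi [TQR] prove well-posedness and continuity estimates for the solution.

To my knowledge, no global classical solution of (2)–(3) was known beyond the self-similar ones, and there was no free boundary regularity result for $n\ge2$.

### Main results

Let $D\subset\mathbb R^n$ be open with smooth, compact, possibly empty boundary. Let $\Omega_0\subset D$ be bounded and open, possibly empty. Let $0\le u_0\in L^\infty(\Omega_0)$ and $e_0=(1+u_0)1_{\Omega_0}$. The initial solid is $D_0=D\setminus\overline{\Omega_0}$.

The boundary temperature is the trace of a function $g\in C^2(\mathbb R^n\times[0,\infty))$ that vanishes for large $|x|$. For some $T_*\in(0,\infty]$ we assume

$$G:=I^\alpha g\ \text{ is nondecreasing in $t$ on }\partial D\times[0,T_*).\tag{M}$$

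This holds with $T_*=\infty$ if $D=\mathbb R^n$, or if $g\ge0$ and $t^\alpha g$ is nondecreasing in $t$. It holds for some $T_*>0$ whenever $g(\cdot,0)>0$ on $\partial D$.

A *weak solution* is a pair $(u,\phi)$ satisfying (1) in distributions, with $u,\phi\in L^2(D\times(0,T))$ and $I^\alpha u-G\in L^2(0,T;H^1_0(D))$ for all $T<T_*$.

**Theorem 1.** There is exactly one weak solution. It has the following properties.

(a) For each $T<T_*$, $u$ is bounded and has bounded support in $D\times(0,T)$. It is locally $C^{1-\alpha}$ on $\overline D\times(0,T_*)$ and equals $g$ on $\partial D$. It attains $u_0$ at every continuity point of $u_0$ in $\Omega_0$. The function $\phi$ is the indicator of $\{x\in\Omega_0\}\cup\{u>0\}$.

(b) There is $\tau:D_0\to(0,T_*]$, locally Lipschitz on the open set $\{\tau<T_*\}$, such that $u(x,t)>0$ exactly when $t>\tau(x)$. The free boundary $\Gamma_t=D_0\cap\partial\{u(\cdot,t)>0\}$ equals $\{\tau=t\}$. Equation (2) holds classically. If $u_0$ is continuous, then $D_0^\alpha u=\Delta u$ in $\Omega_0\times(0,T_*)$, and both sides are continuous.

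Let $\Sigma$ be the set of $x\in\{\tau<T_*\}$ at which the solid $\{u(\cdot,\tau(x))=0\}$ has density zero. Put $\mathcal R=\{\tau<T_*\}\setminus\Sigma$.

**Theorem 2.**

(a) The set $\mathcal R$ is open, $\tau\in C^\infty(\mathcal R)$, and $\nabla\tau\ne0$ on $\mathcal R$. If $x_0\in\mathcal R$ and $(x,t)\to(x_0,\tau(x_0))$ from the liquid, then

$$q\to\mathsf v\,\nu,\qquad\nabla u\to0,\qquad\frac{u(x,t)}{(t-\tau(x))^{2-\alpha}}\to\frac{\mathsf v^2}{\Gamma(3-\alpha)}.\tag{4}$$

(b) If $n\ge2$, then $\Sigma$ is covered by countably many Lipschitz hypersurfaces, and $\mathcal H^{n-2}(\Sigma\cap\Gamma_t)=0$ for almost every $t$. In the plane, $\Gamma_t$ is therefore smooth for almost every $t$.

**Theorem 3.**

(a) Let $D=(0,\infty)$ and $\Omega_0=(0,b)$ with $b\ge0$. Suppose that $u_0\ne0$ in $L^\infty$, or that $G(0,t)>0$ for $t>0$. Then the liquid is $\{0<x<s(t)\}$, where $s\in C^\infty(0,T_*)$, $\dot s>0$ and $s(0+)=b$. Equations (2)–(4) hold at all times in $(0,T_*)$.

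(b) Let $D=\mathbb R^n\setminus K$ with $K$ compact. Suppose that $K=\emptyset$, or that $\Omega_0=\emptyset$ and $g$ depends only on $t$ on $\partial K$. Then $\Sigma$ lies in the closed convex hull of $K\cup\Omega_0$. If $K\cup\Omega_0$ is convex, then $\Sigma=\emptyset$.

(c) Condition (M) cannot be replaced by $g\ge0$. Let $D=(0,\infty)$ and $\Omega_0=\emptyset$, and let $g(0,\cdot)\ge0$ be nonzero with compact support. Then no global weak solution has $\phi=1_{\{x<s(t)\}}$ with $s$ nondecreasing.

Theorem 3(a) solves the problem of [RBT, KR] and confirms the extra condition of [KR]. Theorem 2(a) is the analogue, with memory, of the theorems of Caffarelli [C1] and Kinderlehrer–Nirenberg [KN].

### Method

The starting point is Ryszewska's solution of the *space*-fractional Stefan problem [R]. She uses the strict sign of a Caputo derivative at an extremum (compare [Lu]), together with barriers, to control the speed of the front from both sides. We apply this idea in the time variable. We apply it to $w_t$, where $w=I^\alpha u$ is a fractional version of Duvaut's transform.

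We also use Caffarelli's directional monotonicity argument [C2] and the idea of bootstrapping quotients of derivatives [DS]. The study of singular sets across time follows the spirit of [Mo, FRS].

## 2. Tools

Define

$$\partial^\alpha z(t)=c_\alpha\int_0^\infty\frac{z(t)-z(t-\sigma)}{\sigma^{1+\alpha}}\,d\sigma,\qquad c_\alpha=\frac{\alpha}{\Gamma(1-\alpha)},\qquad L=\partial^\alpha-\Delta.$$

These operators act in distributions on functions that are $O(1+|t|^{\alpha/2})$ locally uniformly in $x$. They commute with translations and derivatives. If $z=0$ for $t\le0$, then $\partial^\alpha z=\partial_tI^{1-\alpha}z$. We extend $u,\phi,w,G$ by zero to $t\le0$. The function $k(t)=t_+^\alpha/\Gamma(1+\alpha)$ satisfies $\partial^\alpha k=1_{t>0}$.

The extremum principle is immediate from the definition.

**(E)** If $z$ is $C^1$ near $t$ and $z\ge z(t)$ on $(-\infty,t)$, then $\partial^\alpha z(t)\le0$. The inequality is strict unless $z=z(t)$ a.e. on $(-\infty,t)$.

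**Lemma 4.** Let $U\subset\mathbb R^n$ be open. Let $z$ be continuous and bounded above on $\overline U\times(-\infty,T)$, with $z\le0$ for $x\in\partial U$ and for $t\le T_0$. If $Lz\le0$, or $(L+1)z\le0$, in $\{z>0\}$, then $z\le0$.

*Proof.* Let $z_\delta=z-\delta\big(|x|^2+(2n+1)k(t-T_0)\big)$. Then $Lz_\delta\le-\delta$ in $\{z>0\}$. Suppose $z_\delta$ has a positive supremum over $t\le T'$ for some $T'<T$. It is attained on a compact subset of $\{z>0\}$.

Mollify $z_\delta$ using only earlier times. Near that compact set, the mollified function attains its maximum over nearby $x$ and all $t\le T'$. By (E), $L$ of it is nonnegative there, a contradiction. Now let $\delta\to0$. ∎

Let $\pi_r(t)$ be the smooth one-sided stable density with Laplace transform $e^{-r\lambda^\alpha}$. It satisfies

$$\pi_r(t)=r^{-1/\alpha}\pi_1(r^{-1/\alpha}t),\qquad\pi_1'\in L^1(\mathbb R),\qquad\int_0^\infty\pi_r\,dr=k'.$$

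With $\mathcal G_r$ the heat kernel, set $E=\int_0^\infty e^{-r}\mathcal G_r(x)\pi_r(t)\,dr$. The Fourier transform shows that $E$ is a fundamental solution of $L+1$. It is supported in $t\ge0$, and $E,\nabla E\in L^1$.

For $0<\theta<1$ put $\omega_\theta(\xi,\sigma)=|\xi|^\theta+|\sigma|^{\alpha\theta/2}$. By scaling, a translation by $(\xi,\sigma)$ changes $E$ and $\nabla E$ in $L^1$ by at most

$$C\omega_\theta(\xi,\sigma)\int_0^\infty e^{-r}(1+r^{-1/2})r^{-\theta/2}\,dr=C_\theta\,\omega_\theta(\xi,\sigma).\tag{5}$$

We use the standard characterization of Hölder spaces by higher differences (Marchaud's inequality). A bounded continuous function whose $m$-th differences are $O(|h|^\beta)$, with $\beta\le m$, is locally $C^{\beta'}$ for all $\beta'<\beta$.

Write $C_t^\beta$ for regularity in $t$, uniformly in $x$, with $C^0_t$ meaning bounded. Placing one difference on the kernel and the others on the data gives

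$$F,f\in C_t^\beta\ \Longrightarrow\ E*(\operatorname{div}F+f)\in C_t^{\beta'}\quad\text{for }\beta'<\beta+\alpha/2.\tag{6}$$

**Lemma 5.** Let $z$ be bounded and continuous on $U\times(-\infty,T)$. Suppose $Lz=f(x)\in L^\infty$ in $U\times(T_1,T)$. Then $z$ is $C^\infty$ in $t$ there, locally uniformly in $x$.

*Proof.* Suppose $z$ is locally $C_t^\beta$. For cutoffs $\eta(x)$ and $\zeta(t)$,

$$(L+1)(\eta\zeta z)=-2\operatorname{div}(\zeta z\nabla\eta)+\zeta z(\Delta\eta+\eta)+\eta\zeta f+c_\alpha\eta\int_0^\infty\frac{\zeta(t)-\zeta(t-\sigma)}{\sigma^{1+\alpha}}z(t-\sigma)\,d\sigma.$$

The last term is $C_t^\beta$. To see this, write $z=\zeta_1z+(1-\zeta_1)z$, where the cutoff $\zeta_1$ equals 1 near $\operatorname{supp}\zeta$. For the first part, use $\|\zeta-\zeta(\cdot-\sigma)\|_{C^j}\le C_j\min(\sigma,1)$. The second part contributes a function smooth in $t$. Now apply (6) repeatedly, starting from $\beta=0$. ∎

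We need two classical facts about nonnegative solutions of $\Delta v=f1_{\{v>0\}}$, where $f\ge1$ and $f\in C^\beta$ with $0<\beta<1$.

**(O1)** [FGS, §4] Let $x_0\in\partial\{v>0\}$ and $f(x_0)=1$. Then $r^{-2}v(x_0+r\,\cdot)$ converges locally uniformly as $r\to0$. The limit is either $\frac12(x\cdot e)_+^2$ with $|e|=1$, or a nonnegative quadratic form with Laplacian 1. The second case occurs exactly when $\{v=0\}$ has density zero at $x_0$.

**(O2)** There is $\varepsilon_*(n,\beta)>0$ with the following property. Suppose that in $B_2$

$$|v-\tfrac12(-x_n)_+^2|\le\varepsilon_*,\qquad|f-1|\le\varepsilon_*\operatorname{dist}(\cdot,\{v=0\})^\beta.$$

Then $\{v>0\}=\{x_n<\psi(x')\}$ in $B_{1/2}$, with $\|\psi\|_{C^{1,\beta/2}}\le10^{-2}$.

Fact (O2) is a quantitative form of Caffarelli's theorem. Its uniformity matters here, so we prove it in the Appendix.

## 3. Proof of Theorem 1

Constants may depend on a fixed $T<T_*$.

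**Uniqueness.** Take two solutions, and put $v=u-\tilde u$ and $z=I^\alpha v$. For a.e. $t$, $z(t)$ lies in the domain of the Dirichlet Laplacian $\Delta_D$. Let $A_j=(-\Delta_D)^{1/2}1_{[0,j]}(-\Delta_D)$. Since $v(\phi-\tilde\phi)\ge0$,

$$\int_0^T\|v\|_2^2\le\int_0^T\langle v,\Delta z\rangle=-\lim_{j\to\infty}\int_0^T\langle A_jv,I^\alpha A_jv\rangle\le0.$$

The last step is the positivity of $I^\alpha$ on $L^2(0,T)$, which follows from $\operatorname{Re}\lambda^{-\alpha}>0$ for $\operatorname{Re}\lambda>0$. Thus $u=\tilde u$, and then $\phi=\tilde\phi$ by (1).

**Construction.** For bounded $f$, set

$$\mathcal Sf(t)=\int_0^t\!\int_0^\infty\pi_r(\sigma)e^{r\Delta_D}f(t-\sigma)\,dr\,d\sigma.$$

This function is continuous and vanishes on $\partial D$. It satisfies $L\mathcal Sf=f1_{t>0}$ and $\|\mathcal Sf(t)\|_\infty\le I^\alpha(\|f(\cdot)\|_\infty)(t)$.

Let $\chi_\varepsilon(w)=\min(1,w_+/\varepsilon)$. Picard iteration solves $w=G+\mathcal S(e_0-\chi_\varepsilon(w)-g+\Delta G)$ in bounded continuous functions. The solution satisfies

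$$Lw=e_01_{t>0}-\chi_\varepsilon(w),\qquad w=G\ \text{ on }\partial D.$$

Since $G_t=g(\cdot,0)k'+I^\alpha g_t$, we can choose $M\ge\|e_0\|_\infty$ with $G_t\le Mk'$. For $h>0$, apply Lemma 4 to the three functions

$$-w,\qquad w(t-h)-w(t),\qquad w(t)-w(t-h)-M\big(k(t)-k(t-h)\big).$$

Each is a subsolution where it is positive, because $\chi_\varepsilon$ is nondecreasing and vanishes on $(-\infty,0]$. Each is nonpositive on $\partial D$, by (M) and the choice of $M$. Hence

$$0\le w_t\le Mk'(t).\tag{7}$$

It follows that $0\le\partial^\alpha w=I^{1-\alpha}w_t\le M$, so $\Delta w$ is bounded independently of $\varepsilon$. By elliptic estimates, $w(\cdot,t)$ is bounded in $C^{1,1/2}(\overline D)$, and in $W^{2,p}_{\rm loc}(\overline D)$ for $p<\infty$.

Along a subsequence $\varepsilon\to0$, the functions $w$ and $\nabla w$ converge locally uniformly, and $\chi_\varepsilon(w)$ converges weak-$*$ to some $\phi$. The limit $w$ satisfies (7) and $Lw=e_01_{t>0}-\phi$, with $0\le\phi\le1$ and $\phi=1$ on $\{w>0\}$.

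Put $u=\partial^\alpha w=I^{1-\alpha}w_t$. Then $u\ge t^{-\alpha}w/\Gamma(1-\alpha)$, and $u=0$ wherever $w=0$. So $\{u>0\}=\{w>0\}$, and (1) holds. On $\{w=0\}$ we have $\Delta w=0$ a.e., hence $\phi=e_0$ for $t>0$. This identifies $\phi$ as stated.

**Continuity and support.** By (7), $u=I^{1-\alpha}w_t$ is locally $C^{1-\alpha}$ in $t>0$. For $t$ bounded away from zero,

$$|u(x,t)-u(y,t)|\le C\int_0^\infty\min(\sigma,|x-y|)\,\sigma^{-1-\alpha}d\sigma\le C|x-y|^{1-\alpha}.$$

Also $u=\partial^\alpha G=g$ on $\partial D$. By continuity, for every $t$,

$$\Delta w=(1+u)1_{\{w>0\}}\quad\text{in }D_0.\tag{8}$$

The usual comparison with $|x-x_0|^2/2n$ gives nondegeneracy:

$$\sup_{B_r(x_0)}w(\cdot,t)\ge\frac{r^2}{2n}\quad\text{if }x_0\in\overline{\{w(\cdot,t)>0\}}\text{ and }B_r(x_0)\subset D_0.\tag{9}$$

Since $w\le Mk$, we have $w(x,t)=0$ whenever $x\in D_0$ and $\operatorname{dist}(x,\partial D_0)^2>2nMk(t)$. So the support is bounded and $(u,\phi)$ is a weak solution. Over each compact subset of $D_0$, $w$ vanishes for small $t$, so $w_t$ is bounded there.

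**Initial values.** In $\Omega_0$ we have $Lu=u_0\,\partial^\alpha1_{t>0}$. Let $u_0$ be continuous at $x_0\in\Omega_0$, and set

$$z=\pm\big(u-u_0(x_0)1_{t>0}\big)-(\varepsilon+C|x-x_0|^2)1_{t>0}-2nCk(t).$$

Then $Lz\le0$ over a small ball about $x_0$, and $z\le0$ on its boundary for large $C$. Lemma 4, applied to time mollifications, gives $z\le0$. This proves (a).

**The equation in the liquid.** Define $\tau(x)=\sup\{t<T_*:w(x,t)=0\}$ and

$$\Omega=\{(x,t):x\in D_0,\ \tau(x)<t<T_*\}.$$

We have $Lw=-1$ in $\Omega$ and $Lw=u_0$ in $\Omega_0\times(0,T_*)$. In both sets, Lemma 5 and interpolation with the spatial Lipschitz bound show that every $\partial_t^jw$ is locally Hölder. Splitting the integral for $u=\partial^\alpha w$ into recent and distant times gives the same for every $\partial_t^ju$.

The same splitting shows that $\partial^\alpha u$ is continuous in both sets and locally Hölder in $\Omega$. Applying $\partial^\alpha$ to (1) gives

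$$\Delta u=\partial^\alpha(u+\phi-e_01_{t>0}).$$

This yields both equations in (b). By Schauder estimates, $u$ and $w_t$ are $C^2$ in $x$ in $\Omega$.

**Strict advance of the front.** We claim that $w_t>0$ in $\Omega$. Suppose $w_t(x,t)=0$ at a point of $\Omega$. This is a minimum of $w_t$, so $\Delta w_t\ge0$ there. But $w_t(x,\cdot)$ is not a.e. zero before time $t$, because its integral is $w(x,t)>0$. So (E) gives $\partial^\alpha w_t<0$. This contradicts $Lw_t=0$.

Let $\overline{B_{2r}(x_0)}\subset D_0$ and $v_h=(w(t+h)-w(t))/h$. By the claim, compactness and monotonicity, there is $C_1$, independent of small $h>0$, such that

$$C_1v_h\ge w\quad\text{on }\{w\ge r^2/4n\}\cap\big(\overline{B_{2r}(x_0)}\times[0,T]\big).$$

Choose $\varepsilon>0$ with $\varepsilon|\nabla w|\le r^2/4n$. For $x_1\in B_r(x_0)$ and $|e|=1$, put

$$z=w+\varepsilon\,\partial_ew-C_1v_h-\frac{|x-x_1|^2}{2n}.$$

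Then $z\le0$ on $\partial B_r(x_1)$ and on $\{w=0\}$, while $Lz=0$ in $\Omega$. Lemma 4 gives $z(x_1,t)\le0$. Letting $h\to0$,

$$|\nabla w|\le Cw_t\quad\text{a.e. in }B_r(x_0)\times(0,T).\tag{10}$$

Hence $w(y,t+C|x-y|)\ge w(x,t)$ within this cylinder. So $\min(\tau,T)$ is Lipschitz in $B_r(x_0)$.

Continuity of $\tau$ gives $\Gamma_t\subset\{\tau=t\}$. Conversely, if $\tau(x)=t$, apply (9) at $x$ at times decreasing to $t$ to get $x\in\Gamma_t$. ∎

## 4. First estimates at a regular point

Fix $x_0\in\mathcal R$ and translate $(x_0,\tau(x_0))$ to $(0,0)$. By (8) and (O1), after a rotation the blow-up of $w(\cdot,0)$ at $0$ is $\frac12(-x_n)_+^2$.

Apply (O2) with $\beta=1-\alpha$ at a small fixed scale. Since $w$ is continuous, it applies at all nearby times. Thus, in some ball $B_r$ and for small $|t|$,

$$\{w(\cdot,t)>0\}=\{x_n<\psi(x',t)\}.$$

Here $\psi(\cdot,t)$ is bounded in $C^{1,(1-\alpha)/2}$, $|\psi|\le r/50$ and $|\nabla'\psi|\le1$. Also $\psi(0,0)=0$ and $\nabla'\psi(0,0)=0$. Since $\tau$ is continuous, this shows that $\mathcal R$ is open.

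**Lemma 6.** Near the origin, $\psi$ is Lipschitz with $0<c\le\psi_t\le C$, and

$$|\nabla w|+w_t\le C(t-\tau(x))_+.\tag{11}$$

*Proof.* The lower bound holds because $\tau(x',\psi(x',t))=t$ and $\tau$ is Lipschitz.

Let $v=w(t)-w(t-h)$. Over $B_r$ we have $0\le v\le Ch$ and $Lv=\phi(t-h)-\phi(t)\le0$. Fix a small $t_1$, and let $U=B_r\cap\{x_n<\psi(x',t_1)\}$. Let $\Phi$ be harmonic in $U$ with boundary values $(2|x|/r-1)_+$. It does not depend on time, so $L\Phi=0$.

For $t\le t_1$, $v$ vanishes on the graph of $\psi(\cdot,t_1)$. Lemma 4 and the boundary $C^{1,\gamma}$ estimate [GT, Cor. 8.36] give

$$v(x,t_1)\le Ch\,\Phi(x)\le Ch\,(\psi(x',t_1)-x_n)\quad\text{in }U\cap B_{r/4}.\tag{12}$$

For $|x'|<r/8$, let $\ell=\psi(x',t_1)-\psi(x',t_1-h)$. The ball of radius $\ell/3$ about $(x',\psi(x',t_1))$ is solid at time $t_1-h$. So (9) and (12) give $\ell^2\le Ch\ell$, which is the upper bound. Finally, (11) follows from (12) and (10). ∎

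By interpolation, $\nabla'\psi$ is jointly continuous. For $x_1$ near $0$, write

$$Q_\rho=Q_\rho(x_1)=B_\rho(x_1)\times(-\infty,\tau(x_1)+\rho).$$

The set $\Omega\cap Q_\rho$ has diameter $O(\rho)$. So, for functions vanishing outside $\Omega$, the memory reaches back only a time $O(\rho)$.

**Lemma 7.** Let $0<\theta<1$, and let $|x_1|$ and $\rho$ be small depending on $\theta$. Let $Z$ be bounded and continuous in $Q_{2\rho}$ and vanish outside $\Omega$. Suppose $LZ=\operatorname{div}F+f$ in $O=\Omega\cap Q_{2\rho}$. Then on $Q_\rho$ the function $Z$ has modulus of continuity $C_\theta N\omega_\theta$, where

$$N=\|F\|_{L^\infty(O)}+\rho\|f\|_{L^\infty(O)}+\rho^{-1}\|Z\|_{L^\infty(O)}.$$

*Proof.* Let $Y=\eta Z$, where $\eta(x)$ is a standard cutoff between $B_\rho(x_1)$ and $B_{2\rho}(x_1)$. In $O$,

$$(L+1)Y=\operatorname{div}(\eta F-2Z\nabla\eta)+\big[\eta f-F\cdot\nabla\eta+Z\Delta\eta+\eta Z\big].$$

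Extend the data by zero outside $O$. The bracket is $O(N/\rho)$ and is supported over $B_{2\rho}(x_1)$. So it is the derivative, in the first coordinate, of a function bounded by $CN$. Thus $(L+1)Y=\operatorname{div}\tilde F$ in $O$, with $|\tilde F|\le CN$.

By (5), $P=E*\operatorname{div}\tilde F$ is bounded by $CN$ and has modulus $CN\omega_\theta$. The function $H=Y-P$ solves $(L+1)H=0$ in $O$ and equals $-P$ outside $O$.

*Boundary decay.* Let $(x_*,t_1)\in O$, and let $\bar x$ be a nearest point to $x_*$ with $(\bar x,t_1)\notin O$. Put $\xi=x-\bar x$ and $\kappa=(1-\theta)/32n$. We may assume $|\nabla'\psi|\le\kappa$. Since the liquid increases with time,

$$O\cap\{t\le t_1\}\subset\{\xi\cdot e<\kappa|\xi|\}.$$

Here $e$ is the outer normal of the ball if $\bar x\in\partial B_{2\rho}(x_1)$, and $e=e_n$ otherwise.

In this cone, $\ell=2\kappa|\xi|-\xi\cdot e$ satisfies $\kappa|\xi|\le\ell\le2|\xi|$, $|\nabla\ell|\ge\frac12$ and $\ell\Delta\ell\le4\kappa n$. Therefore

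$$L(\ell^\theta)=\theta\ell^{\theta-2}\big((1-\theta)|\nabla\ell|^2-\ell\Delta\ell\big)\ge c|\xi|^{\theta-2}.$$

For $t\le t_1$, let $\Psi=R^{\alpha\theta/2}$ with $R=|\xi|^{2/\alpha}+t_1-t$. Then

$$\partial^\alpha\Psi=-CR^{\alpha\theta/2-\alpha}\ge-C|\xi|^{\theta-2},\qquad\Delta\Psi\le C|\xi|^{\theta-2}.$$

For large $C_1$, the barrier $\mathcal B=C_1\ell_+^\theta+\Psi$ therefore satisfies $L\mathcal B\ge1$ in $O\cap\{t<t_1\}$. It also satisfies $\mathcal B\ge\frac12\omega_\theta(\xi,t_1-t)$ everywhere. Lemma 4 gives $|H+P(\bar x,t_1)|\le CN\mathcal B$. Hence

$$|Y(x_*,t_1)|\le CN|x_*-\bar x|^\theta.$$

*Translations.* The front has bounded speed by Lemma 6. So the decay estimate bounds the increment of $Y$, and hence of $H$, by $CN\omega_\theta$ whenever one of the two points lies outside $O$.

Fix $\xi\in\mathbb R^n$ and $\sigma\ge0$. The function $H(x,t)-H(x+\xi,t-\sigma)$ is annihilated by $L+1$ where both points lie in $O$. Lemma 4 bounds it everywhere by $CN\omega_\theta(\xi,\sigma)$. Adding back $P$ proves the lemma. ∎

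Set

$$V_0=w_{x_n},\qquad V_j=w_{x_j}\ \ (1\le j<n),\qquad V_n=w_t.$$

Let $V$ be any linear combination of these with bounded constant coefficients. By (11), $V$ is continuous and vanishes outside $\Omega$. It satisfies $LV=0$ in $\Omega$.

**Lemma 8.** For each $\theta<1$, $V$ is $C^\theta$ near the origin. For some $\gamma>0$, $\nabla V$ is $C^\gamma$ in $(x,t)$ on $\overline\Omega$ near the origin. Moreover $\psi\in C^{1,\gamma}$, and $p=(\nabla'\psi,\psi_t)$ satisfies

$$\partial_{x_n}V_j+p_j\,\partial_{x_n}V_0=0\ \ (1\le j\le n),\qquad\partial_{x_n}V_0\ge\tfrac12\qquad\text{on }\partial\Omega.\tag{13}$$

*Proof.* Suppose $V\in C_t^\beta$ in a small cylinder $Q_{2\rho}(0)$, with $0\le\beta<1$. With $\eta$ and $O$ as above, put

$$P=E*\big(-2\operatorname{div}(V\nabla\eta)+V(\Delta\eta+\eta)\big),\qquad H=\eta V-P.$$

By (6), $P\in C_t^{\beta'}$ for $\beta'<\min(1,\beta+\alpha/2)$. The difference $H(t)-H(t-h)$ is annihilated by $L+1$ where $(x,t-h)\in O$. Elsewhere it is $O(h^{\beta'})$ by (11). Lemma 4 gives $V\in C_t^{\beta'}$ in $Q_\rho(0)$. Iterating, $V\in C_t^\theta$ for any $\theta<1$.

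Taking $\theta>\alpha$ shows that $\Delta V=\partial^\alpha V$ is bounded in $\Omega$. Interior estimates and (11) then bound $\nabla V$. By [GT, Cor. 8.36], $V(\cdot,t)$ is $C^{1,(1-\alpha)/2}$ up to the free boundary, uniformly in $t$. For $t'<t$, interpolate $V(t)-V(t')$ on the smaller liquid region, the one at time $t'$. This gives Hölder continuity of $\nabla V$ in time.

Thus $\nabla w\in C^{1,\gamma}(\overline\Omega)$ in $(x,t)$, and it vanishes on $\partial\Omega$. At the origin, $D^2w$ annihilates $e_1,\dots,e_{n-1}$ and has trace 1, so $w_{x_nx_n}=1$. The implicit function theorem, applied to a $C^{1,\gamma}$ extension of $w_{x_n}$, gives $\psi\in C^{1,\gamma}$ and (13). ∎

## 5. Smoothness: proof of Theorem 2(a)

Since $\psi_t>0$, the front can be flattened by a change of variables that **does not depend on time**:

$$x=X(y)=(y',\psi(y',y_n)),\qquad\text{that is, }y_n=\tau(x).$$

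Such a change commutes with $\partial^\alpha$. The liquid becomes $\{t>y_n\}$, and $LV=0$ becomes

$$\mathcal LV:=J\,\partial^\alpha V-\operatorname{div}(A\nabla V)=0,\qquad J=\det DX,\quad A=J\,DX^{-1}DX^{-T}.$$

The coefficients $A,J$ are smooth functions of $p(y)=D\psi(y)$. From now on we use the $y$ coordinates. Lemma 7 transfers to $\mathcal L$, with $Q_{2\rho}$ replaced by $Q_{\Lambda\rho}$ for a fixed $\Lambda$.

On the front we have $\nabla V_j=a_j(y)e_n$ for some functions $a_j$. Then (13) reads

$$a_j=-p_ja_0\quad(1\le j\le n),\qquad a_0\ge c>0.\tag{14}$$

Define tangential translations by $T_hf(y,t)=f(y+h,t+h_n)$, and put $\delta_h=T_h-1$. They preserve the liquid and commute with $\nabla$ and $\partial^\alpha$.

We write $f_h=O(|h|^{s-})$ if, for each $\varepsilon>0$, we have $|f_h|\le C_\varepsilon|h|^{s-\varepsilon}$ for small $h$, in the liquid part of some neighbourhood of the origin. We write $f\in\mathcal C^s$ if, for each $s'<s$, the functions $y\mapsto f(y,y_n+\sigma)$ are bounded in $C^{s'}$ near $0$, uniformly for small $\sigma>0$.

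If $f\in\mathcal C^s$, then $\delta_h^if=O(|h|^{\min(i,s)-})$. Conversely, a bounded continuous $f$ with $\delta_h^mf=O(|h|^{s-})$ for one $m\ge s$ belongs to $\mathcal C^s$.

Decrease $\gamma$ so that $\gamma\le\min(1-\alpha,\alpha/2)$, and put $\mu=\gamma^2/2$. Consider the statement

$$(H_s):\qquad p\in\mathcal C^s\quad\text{and}\quad\nabla V_j\in\mathcal C^s\ \text{ for }0\le j\le n.$$

Lemma 8 gives $(H_\gamma)$. We prove that $(H_s)$ implies $(H_{s+\mu})$ for every $s\ge\gamma$. Fix an integer $m\ge s+1$. Under $(H_s)$ we have $A,J\in\mathcal C^s$. Integrating from the front also gives $V\in\mathcal C^s$.

**Step 1: the memory term.** We claim that

$$\partial^\alpha V\in\mathcal C^{s^*},\qquad s^*=\max(s,1)-\alpha.$$

If $s\le1$, Lemma 8 gives $|\delta_hV(t)-\delta_hV(t-\sigma)|\le C\min(|h|,\sigma)^\theta$ for any $\theta<1$. If $s>1$, then $V_t=(\partial_t+\partial_{y_n})V-\partial_{y_n}V\in\mathcal C^{s-1}$, and so

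$$|\delta_h^mV(t)-\delta_h^mV(t-\sigma)|\le C_\varepsilon|h|^{s-1-\varepsilon}\min(|h|,\sigma).$$

In either case, integration against $\sigma^{-1-\alpha}$ proves the claim.

**Step 2: the equation for $Z=\delta_h^mV$.** Use the Leibniz rule

$$\delta_h^m(ab)=\sum_{i=0}^m\binom mi(\delta_h^ia)\,T_h^i\delta_h^{m-i}b.$$

For $1\le i<m$, both $\min(i,s)+\min(m-i,s)$ and $\min(i,s)+\min(m-i,s^*)$ are at least $s+\gamma$. Hence $\mathcal LZ=\operatorname{div}F+f$, where

$$F=(\delta_h^mA)\,T_h^m\nabla V+O(|h|^{s+\gamma-}),\qquad f=-(\delta_h^mJ)\,T_h^m\partial^\alpha V+O(|h|^{s+\gamma-}).\tag{15}$$

In particular $F,f,Z=O(|h|^{s-})$. Lemma 7 at a fixed radius gives $\delta_hZ=O(|h|^{s+\alpha/2-})$. Thus $V\in\mathcal C^{s+\gamma}$, and

$$Z=O(|h|^{s+\gamma-}).\tag{16}$$

Lemma 7 also gives a gradient estimate. By Lemma 8, $\nabla Z$ is bounded in $C^\gamma$ uniformly in $h$. Compare it with difference quotients of step $r$ in the directions $e_1,\dots,e_{n-1},-e_n$, which stay in the closed liquid region. This gives $|\nabla Z|\le C_\theta Nr^{\theta-1}+Cr^\gamma$. Take $r=|h|^{(s+1)/\gamma}$ and $\theta$ close to 1. For small $\rho\ge|h|$ we obtain

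$$|\nabla Z|\le C_\varepsilon|h|^{-\varepsilon}N+C|h|^{s+1}\quad\text{in }Q_{\rho/2}\cap\{t\ge y_n\},\tag{17}$$

where $N$ is computed on $Q_{\Lambda\rho}$.

**Step 3: a gain for the front.** Fix $y^0$ near $0$ and $1\le j\le n$, and take

$$V=V_j+p_j(y^0)V_0.$$

By (14), $\nabla V$ vanishes at the front point $(y^0,y^0_n)$. Choose $\rho=|h|^{\gamma/2}$. In the liquid part of $Q_{\Lambda\rho}(y^0)$ we then have $|T_h^m\nabla V|\le C\rho^\gamma$. By (15) and (16),

$$N\le C_\varepsilon|h|^{s-\varepsilon}\big(\rho^\gamma+|h|^\gamma+\rho+\rho^{-1}|h|^\gamma\big)\le C_\varepsilon|h|^{s+\mu-\varepsilon},$$

uniformly in $y^0$. Evaluating (17) at $(y^0,y_n^0)$ gives

$$\delta_h^ma_j+p_j\,\delta_h^ma_0=O(|h|^{s+\mu-}).$$

By (14) and the Leibniz rule, the left side equals $-(\delta_h^mp_j)\,T_h^ma_0+O(|h|^{s+\gamma-})$. Since $a_0\ge c$, we conclude that $p\in\mathcal C^{s+\mu}$.

**Step 4: a gain for the solution.** Now $A,J\in\mathcal C^{s+\mu}$. So (15) and (16) give $F,f,Z=O(|h|^{s+\mu-})$ for every $V$. Estimate (17) at a fixed radius gives $\nabla V\in\mathcal C^{s+\mu}$. This proves $(H_{s+\mu})$.

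Consequently, for every $l$, $\psi$ is $C^l$ near the origin. So is $\tau$, the last component of $X^{-1}$, and $\nabla\tau\ne0$. The point of $\mathcal R$ was arbitrary, so $\tau\in C^\infty(\mathcal R)$.

**The interface conditions.** Return to the $x$ coordinates. Differentiate $\nabla w(x,\tau(x))=0$ and take the trace. This gives $1+\nabla w_t\cdot\nabla\tau=0$ on the front. There $\nabla w_t$ is parallel to $\nu$, because $w_t$ vanishes on $\Gamma_t$. Hence

$$q=-\nabla w_t\to\mathsf v\,\nu.$$

Next, $\nabla u=I^{1-\alpha}\nabla w_t=O((t-\tau)^{1-\alpha})$. Finally, $w_t=(\mathsf v^2+o(1))(t-\tau(x))$ near the front point. Applying $I^{1-\alpha}$ gives the last limit in (4). ∎

## 6. The singular set: proof of Theorem 2(b)

Let $x\in\Sigma$. By (O1), $w(x+\xi,\tau(x))=P_x(\xi)+o(|\xi|^2)$, where $P_x\ge0$ is a quadratic form with $\Delta P_x=1$. A top unit eigenvector $e_x$ satisfies $P_x(\xi)\ge(\xi\cdot e_x)^2/2n$.

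Hence $\Sigma$ is the union of the sets

$$\Sigma_{j,e}=\big\{x\in\Sigma:\ w(x+\xi,\tau(x))>0\text{ whenever }0<|\xi|<1/j\text{ and }|\xi\cdot e|\ge|\xi|/2\big\},$$

where $j\in\mathbb N$ and $e$ ranges over a countable dense subset of the sphere.

Let $x,y\in\Sigma_{j,e}$ with $|x-y|<1/j$, labelled so that $\tau(x)\le\tau(y)$. Then $w(y,\tau(x))=0$, so $|(y-x)\cdot e|\le|y-x|/2$. Thus $\Sigma_{j,e}$ is locally contained in a Lipschitz graph.

Now fix $x\in\Sigma$ and $\varepsilon>0$. The closed ball of radius $\varepsilon|y-x|$ about $y$ contains a point at which $P_x(\cdot-x)\ge\varepsilon^2|y-x|^2/2n$. If $y\ne x$ is close to $x$, that point is liquid at time $\tau(x)$. Since $\tau$ is Lipschitz and $\varepsilon$ is arbitrary,

$$\tau(y)\le\tau(x)+o(|y-x|).$$

Let $\Phi:\mathbb R^{n-1}\to\mathbb R^n$ parametrize one of the Lipschitz graphs. The last inequality forces $\nabla(\tau\circ\Phi)=0$ at every point of $\Phi^{-1}(\Sigma)$ where the gradient exists. The coarea formula gives

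$$\int\mathcal H^{n-2}\big(\Phi^{-1}(\Sigma\cap\Gamma_t)\big)\,dt=0.$$

Taking the union over the countably many graphs completes the proof. ∎

## 7. Proof of Theorem 3

**(a)** On $[b,\infty)$, the function $w(\cdot,t)$ is convex and nonnegative, with bounded support. So its zero set there is a half-line $[s(t),\infty)$. By (9), $s(0+)=b$.

We have $w(\cdot,t)\not\equiv0$ for each $t>0$. Otherwise $G(0,t)=0$, and (1) would give $e_0=\phi\le1$, that is, $u_0=0$.

Suppose $s(t_1)=b$ for some $t_1>0$. Then $b>0$, and there are $x_1\in(0,b)$ and $t_2<t_1$ such that $w(x_1,t)\ge c>0$ for $t\ge t_2$. Let $a=b/(t_1-t_2)$ and

$$\Theta=\varepsilon\big(e^{\lambda(b-x-a(t_1-t))}-1\big).$$

Choose $\lambda$ so large that $(a\lambda)^\alpha\le\lambda^2$. Then $L\Theta\le0\le Lw$ over $(x_1,b)$. Also $\Theta\le0$ for $t\le t_2$. For small $\varepsilon$, we have $\Theta\le w$ at both endpoints up to time $t_1$.

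Lemma 4 gives $w\ge\Theta$, so $w_x(b,t_1)<0$. This is impossible at a zero of the nonnegative $C^1$ function $w(\cdot,t_1)$.

Thus $s(t)>b$ for $t>0$. The solid has density $\frac12$ at $s(t)$, so Theorem 2(a) applies at every positive time.

**(b)** We use Alexandrov reflection. If $K\neq\emptyset$, then $w(\cdot,t)$ is subharmonic in $D$ with bounded support, so $w\le G|_{\partial K}$. Extend $w$ to $K$ by this boundary value.

Let $\mathcal K$ be the closed convex hull of $K\cup\Omega_0$. Take a unit vector $e$ and $\lambda>\max_{\mathcal K}x\cdot e$. Let $x^*$ be the reflection of $x$ in the plane $\{x\cdot e=\lambda\}$, and set

$$z(x,t)=w(x,t)-w(x^*,t)\quad\text{for }x\cdot e\ge\lambda.$$

Where $z>0$, we have $Lw(x,t)=-1$, $x^*\notin K$ and $Lw(x^*,t)\ge-1$. Lemma 4 gives $z\le0$.

Let $x_0\in\Gamma_t\setminus\mathcal K$. It follows that $w(x_0+\ell e,t)=0$ for all $\ell>0$ and all $e$ with $x_0\cdot e>\max_{\mathcal K}x\cdot e$. These directions form a nonempty open subset of the sphere. So the solid has positive density at $x_0$, and $x_0\notin\Sigma$.

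**(c)** Suppose such a solution exists. For a.e. $t$, the function $w(\cdot,t)\in H^2(0,\infty)$ is convex and nonnegative, hence nonincreasing. It satisfies $w_{xx}\ge1$ on $(0,s(t))$. Therefore

$$G(0,t)=w(0,t)\ge s(t)^2/2.$$

But $G(0,t)=O(t^{\alpha-1})\to0$ as $t\to\infty$. Since $s$ is nondecreasing, $s\equiv0$. Then $u\equiv0$ and $G(0,\cdot)\equiv0$, a contradiction. ∎

## Appendix: proof of (O2)

This is the standard improvement-of-flatness argument. Put $P_{e,a}=\frac12(x\cdot e-a)_+^2$. Suppose that $0\in\partial\{v>0\}$ and $|v-P_{e,a}|\le\varepsilon$ in $B_1$, with $\varepsilon$ small. Nondegeneracy, as in (9), gives $|a|\le C\sqrt\varepsilon$ and, in $B_{3/4}$,

$$v>0\ \text{ for }x\cdot e>C\sqrt\varepsilon,\qquad v=0\ \text{ for }x\cdot e<-C\sqrt\varepsilon.\tag{18}$$

*Claim.* There are $\lambda,\eta\in(0,\frac12)$ such that, if also $\varepsilon\le\eta$ and $|f-1|\le\eta\varepsilon$ in $B_1$, then $|v-P_{e',a'}|\le\varepsilon\lambda^{2+\beta}$ in $B_\lambda$ for some $e',a'$ with $|e'-e|\le C\varepsilon$.

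To prove it, take any sequence of such solutions with $\eta\to0$, rotated so that $e$ is fixed. Put $z=(v-P_{e,a})/\varepsilon$. We have $\Delta z\ge-\eta$ where $z>0$, and $\Delta z\le\eta$ where $z<0$. Hence $\Delta|z|\ge-\eta$. By (18) and a half-ball barrier, $|z|\le C(x\cdot e+C\sqrt\varepsilon)_+$ in $B_{1/2}$. Also $|\Delta z|\le\eta$ for $x\cdot e>C\sqrt\varepsilon$.

So a subsequence converges uniformly in $B_{1/2}$. The limit is bounded by 1, harmonic for $x\cdot e>0$, and zero elsewhere. By odd reflection it equals

$$(x\cdot e)_+(b\cdot x-b_0)+O(|x|^3),\qquad b\perp e,$$

with dimensional bounds. Take $e'=(e+\varepsilon b)/|e+\varepsilon b|$ and $a'=a+\varepsilon b_0$. With $\lambda$ fixed so that $C\lambda^3\le\frac12\lambda^{2+\beta}$, the conclusion holds far along the subsequence. This proves the claim.

Iterate the claim at each free boundary point $x_0\in B_1$, with $\varepsilon_j=\eta^{-1}\varepsilon_*\lambda^{j\beta}$ at scale $\lambda^j$. The directions converge to a unit vector $e_{x_0}$ with $|e_{x_0}+e_n|\le C\varepsilon_*$. Apply (18) at each scale. In $B_r(x_0)$, for $r\le\frac34$, the function $v$ is positive on one side of the slab

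$$|(x-x_0)\cdot e_{x_0}|\le C\sqrt{\varepsilon_*}\,r^{1+\beta/2}$$

and vanishes on the other. Hence the free boundary in $B_{1/2}$ is a graph with $C^{1,\beta/2}$ norm at most $C\sqrt{\varepsilon_*}$. ∎
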